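\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sol}{Sol}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Integrality of the \'{A}lvarez class beyond polycyclic holonomy}
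\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the holonomy group of the Lie foliation which Molino's theory attaches to a Riemannian foliation on a closed manifold. Nozawa proved that the periods of the \'{A}lvarez class are logarithms of algebraic integers when $\Gamma$ is polycyclic. We prove that, for solvable $\Gamma$, this conclusion holds if and only if $\det\Ad(\gamma)$ is an algebraic integer for all $\gamma\in\Gamma$. In particular it holds whenever the structural Lie algebra is solvable and unimodular. This is a case of an integrality theorem valid for all Riemannian foliations on closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a Riemannian foliation on a closed connected manifold $M$. The \'{A}lvarez class $\xi(\F)\in H^{1}(M;\R)$, introduced in \cite{AL1}, is the obstruction to the existence of a metric for which all leaves are minimal. \'{A}lvarez L\'{o}pez \cite{AL2} identified it with the logarithm of the determinant of the holonomy of Molino's commuting sheaf. Nozawa found that its periods are often of an arithmetic nature. They are logarithms of algebraic numbers if the structural Lie algebra is nilpotent \cite{N0}, and of algebraic integers if the group $\Gamma$ defined below is polycyclic \cite[Theorem 1]{N1}. He used this in \cite{N2} to prove that $\xi(\F)$ is constant in families of such foliations. The conclusion fails for some solvable groups $\Gamma$, by examples of Meigniez \cite{Meigniez}. Here we determine exactly when it holds for solvable $\Gamma$, and we give a sufficient condition in general.

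We fix the notation, following \cite{Molino} and \cite{N1}. Lift $\F$ to its transverse orthonormal frame bundle, and let $F$ be the closure of a leaf of the lifted foliation. The foliation induced on $F$ is a $G$-Lie foliation with dense leaves, where $G$ is connected and simply connected. The Lie algebra $\fg$ of $G$ is the structural Lie algebra of $\F$. The holonomy group $\Gamma\subset G$ of this Lie foliation is finitely generated and dense, so $\Gamma$ is solvable if and only if $\fg$ is. We put
\[
\Lambda=\Big\{\exp\int_{l}\xi(\F)\ \Big|\ l\in\pi_{1}M\Big\},\qquad
\Lambda_{0}=\{\det\Ad(\gamma)\mid\gamma\in\Gamma\}.
\]
These are subgroups of $\R_{>0}$, and $\Lambda_{0}$ is the part of $\Lambda$ which comes from loops in $F$. Since $\Lambda$ is a group, it consists of algebraic integers if and only if it consists of algebraic units. We write $\Z[\Lambda_{0}]$ for the subring of $\R$ generated by $\Lambda_{0}$.

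\begin{thm}\label{Theorem : Solvable}
If $\Gamma$ is solvable, then every element of $\Lambda$ is integral over $\Z[\Lambda_{0}]$. Hence all periods of the \'{A}lvarez class are logarithms of algebraic integers if and only if $\det\Ad(\gamma)$ is an algebraic integer for every $\gamma\in\Gamma$.
\end{thm}

A polycyclic $\Gamma$ satisfies the last condition by \cite[Lemma 11]{N1}, so Theorem \ref{Theorem : Solvable} contains Nozawa's theorem. For an arbitrary $\fg$, let $\fp$ be the last term of the derived series of $\fg$, and let $\fu$ be the radical of $\fp$. We have $\fu=0$ exactly when $\fg$ is the product of a solvable and a semisimple Lie algebra.

\begin{thm}\label{Theorem : General}
For every Riemannian foliation on a closed connected manifold, each element of $\Lambda$ is integral over the subring of $\C$ generated by $\Lambda_{0}$ and the eigenvalues of the maps $\Ad(\gamma)|_{\fu}$, $\gamma\in\Gamma$.
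\end{thm}

The following consequences require no knowledge of $\Gamma$.

\begin{cor}\label{Corollary : Unimodular}
A subgroup of $\R_{>0}$ is the group $\Lambda$ of a Riemannian foliation on a closed manifold with solvable unimodular structural Lie algebra if and only if it is a finitely generated group of algebraic units.
\end{cor}

\begin{cor}\label{Corollary : Cyclic}
If $\fg$ is solvable and $\Lambda$ is cyclic, then $\Lambda$ consists of algebraic units. This applies to every Riemannian foliation on $M$ if $b_{1}(M)=1$ and $\pi_{1}M$ has no nonabelian free subgroup.
\end{cor}

For the Lie groups which occur in Nozawa's theorem, unimodularity is the optimal hypothesis.

\begin{cor}\label{Corollary : Sharp}
Let $G$ be a connected and simply connected Lie group with a dense polycyclic subgroup. Then $G$ is unimodular if and only if $\Lambda$ consists of algebraic integers for every Riemannian foliation on a closed manifold with structural Lie algebra $\fg$.
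\end{cor}

In \cite{N1} it is shown that, for polycyclic $\Gamma$, all eigenvalues of an automorphism of $G$ preserving $\Gamma$ are algebraic integers. No such argument can prove Theorem \ref{Theorem : Solvable}. For $G=\Sol$, the holonomy of Molino's sheaf can have transcendental eigenvalues, and an automorphism preserving a holonomy group can have determinant $2$ (Section \ref{Section : Examples}). We must use that the automorphism comes from a diffeomorphism of a closed manifold.

On the mapping torus of this diffeomorphism, we consider the twisted cohomology classes obtained by pulling back polynomial volume forms from an affine space. In Section \ref{Section : Volume} we show, by real estimates, that one of these classes survives on the maximal abelian covering. In Section \ref{Section : Valuations} we show, by non-archimedean estimates, that all of them would die there if integrality failed.

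The use of valuations as obstructions of this kind goes back to Bieri and Strebel \cite{BS}. Delzant \cite{Delzant} and Papadima and Suciu \cite{PS} applied it to characters with nonzero twisted cohomology. Their criterion does not suffice here, because a transverse volume form may be exact. The first of our classes is, up to a constant, the top exterior power of the radiance obstruction studied by Goldman and Hirsch \cite{GH}. For a related result on the similarity ratios of locally conformally product manifolds, see Flamencourt \cite{Flamencourt}.

We have not been able to decide whether the eigenvalues on $\fu$ can be omitted from Theorem \ref{Theorem : General}, that is, whether Theorem \ref{Theorem : Solvable} holds for every $\Gamma$. Our proof needs the covering in Lemma \ref{Lemma : Artin Rees} to be abelian.

\section{Polynomial volume classes of affine submersions}\label{Section : Volume}

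Let $X$ be a closed connected manifold with universal covering $\tilde{X}$ and deck group $\pi$. We put $\pi'=[\pi,\pi]$ and $\hat{X}=\pi'\backslash\tilde{X}$.

\begin{defn}\label{Definition : Affine}
A diagonal affine submersion on $X$ consists of the following data.
\begin{enumerate}
\item A nonempty finite product $E=\prod_{j\in J}E_{j}$, where each $E_{j}$ is $\R$ or $\C$, with an action of $\pi$ on each factor of the form $\gamma z=\chi_{j}(\gamma)z+b_{j}(\gamma)$.
\item A finite dimensional real vector space $\fa$, on which $\pi$ acts by translations $h_{\gamma}$, and nonzero linear forms $\alpha_{j}$ on $\fa$ such that $\log|\chi_{j}(\gamma)|=\alpha_{j}(h_{\gamma})$.
\item A $\pi$-equivariant submersion $(\sigma,h)\colon\tilde{X}\longrightarrow E\times\fa$.
\end{enumerate}
\end{defn}

We fix such data in this section and the next one. Note that $\pi'$ acts on $E$ by translations and on $\fa$ trivially.

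For a finite dimensional complex $\pi$-module $V$, we compute $H^{*}(X;V)$ with equivariant $V$-valued forms on $\tilde{X}$. A class vanishes on $\hat{X}$ if and only if it pairs to zero with all cycles of $\hat{X}$ with coefficients in $V^{*}$, that is, all cycles of the complex of coinvariants $(C_{*}(\tilde{X})\otimes V^{*})_{\pi'}$.

Let $n=\dim_{\R}E$. Let $U_{D}$ be the $\pi$-module of complex valued polynomials of degree at most $D$ on the real vector space $E$. Let $\Omega_{D}$ be the module of $n$-forms on $E$ with coefficient in $U_{D}$, and put $W_{D}=\Omega_{D}^{*}$. The formula
\begin{equation}
\tau_{D}(\omega)=\sigma^{*}\omega\qquad(\omega\in\Omega_{D})
\end{equation}
defines a closed equivariant $W_{D}$-valued $n$-form $\tau_{D}$. We denote its class in $H^{n}(X;W_{D})$ by the same symbol.

\begin{prop}\label{Proposition : Nonvanishing}
For some $D$, the class $\tau_{D}$ does not vanish on $\hat{X}$.
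\end{prop}

We introduce the flows used in the proof. Fix a Riemannian metric on $X$. For $x\in\tilde{X}$ and a vector $u=(u_{j})\in E$, put
\[
|u|_{x}^{2}=\sum_{j}e^{-2\alpha_{j}(h(x))}|u_{j}|^{2}.
\]
This family of norms is equivariant for the linear action $\chi=(\chi_{j})$ of $\pi$ on $E$. Choose $\nu\in\fa$ with $|\alpha_{j}(\nu)|\geq1$ for all $j$. Let $E^{+}$ and $E^{-}$ be the products of the $E_{j}$ with $\alpha_{j}(\nu)>0$ and $\alpha_{j}(\nu)<0$, respectively. We write $\sigma^{\pm}$, $U^{\pm}_{D}$, $\Omega^{\pm}_{D}$, $W^{\pm}_{D}$ and $\tau^{\pm}_{D}$ for the objects attached to $E^{\pm}$.

Every constant vector field on $E\times\fa$ has a unique lift to $\tilde{X}$ orthogonal to the fibers of $(\sigma,h)$. The lift $Z$ of $(0,\nu)$ is $\pi$-invariant. Its flow $\Phi_{t}$ preserves $\sigma$, and
\begin{equation}\label{Equation : Contraction}
|u|_{\Phi_{\pm t}(x)}\leq e^{-t}|u|_{x}\qquad(u\in E^{\pm},\ t\geq0).
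\end{equation}
The lift $Y_{u}$ of $(u,0)$ satisfies $\gamma_{*}Y_{u}=Y_{\chi(\gamma)u}$, so its length at $x$ is at most $C|u|_{x}$. As $h$ is constant on its orbits, $Y_{u}$ is complete. Its time one map $\Psi_{u}$ commutes with $\pi'$, preserves $h$, and satisfies $\sigma\circ\Psi_{u}=\sigma+u$.

Fix $\kappa_{0}\geq0$ such that all exterior powers of the tangent map of $\Phi_{t}$ have norm at most $Ce^{\kappa_{0}|t|}$. For each finite dimensional $\pi$-module $V$, choose a smooth equivariant family of Hermitian norms $|\cdot|_{x}$ on $V$. Let $\kappa(V)$ be the infimum of the numbers $\kappa\geq0$ for which there is a constant $C$ with
\[
|w|_{x}\leq Ce^{\kappa|t|}|w|_{\Phi_{t}(x)}\qquad(w\in V,\ x\in\tilde{X},\ t\in\R).
\]
By the compactness of $X$, it is finite and independent of the norms. We call a finite dimensional module $P$ \emph{unipotent} if $\pi$ acts on it through $\pi/\pi'$ by unipotent operators. The norm of $\gamma$ on such a module is bounded by a polynomial in the word length of $\gamma$. Hence
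\begin{equation}\label{Equation : Unipotent}
\kappa(V\otimes P)\leq\kappa(V).
\end{equation}

\begin{lem}\label{Lemma : Acyclic}
Let $\theta\colon\pi\longrightarrow\C^{*}$ be a character with $\log|\theta(\gamma)|=\alpha(h_{\gamma})$, where $\alpha\in\fa^{*}$ and $\alpha(\nu)<-\kappa_{0}$. Then $H^{*}(X;\C_{\theta})=0$.
\end{lem}

\begin{proof}
Use the norms $|w|_{x}=e^{-\alpha(h(x))}|w|$. A closed equivariant form $\eta$ is cohomologous to $\Phi_{t}^{*}\eta$, whose norm is at most $Ce^{(\alpha(\nu)+\kappa_{0})t}$ for $t\geq0$. Thus $\eta$ pairs to zero with every cycle.
\end{proof}

\begin{lem}\label{Lemma : Artin Rees}
If $\eta\in H^{k}(X;V)$ vanishes on $\hat{X}$, then there is a unipotent module $P$ with an invariant vector $1_{P}\neq0$ such that $\eta\otimes1_{P}=0$ in $H^{k}(X;V\otimes P)$.
\end{lem}

\begin{proof}
Triangulate $X$. The simplicial complex $C_{*}=(C_{*}(\tilde{X})\otimes V^{*})_{\pi'}$ consists of finitely generated modules over the Noetherian ring $\C[\pi/\pi']$. Let $I$ be the augmentation ideal. A cocycle representing $\eta$ is a linear form on $C_{k}$ which kills $IC_{k}$, and by assumption it kills all cycles. So it equals $\phi\circ\partial$, where $\phi$ is a linear form on $\partial C_{k}$ which kills $I\partial C_{k}$. By the Artin--Rees lemma, $I^{N}C_{k-1}\cap\partial C_{k}\subset I\partial C_{k}$ for some $N\geq1$. Hence $\phi$ extends to a linear form on $C_{k-1}$ which kills $I^{N}C_{k-1}$. The dual of $C_{*}/I^{N}C_{*}$ is the cochain complex of $X$ with coefficients in $V\otimes P$, where $P=(\C[\pi/\pi']/I^{N})^{*}$. We take the augmentation as $1_{P}$.
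\end{proof}

Differentials of continuous forms will be taken in the sense of distributions. By smoothing, an identity $dS=S'$ between continuous forms is preserved by smooth pullbacks, and Stokes' formula applies to it.

\begin{lem}\label{Lemma : Local}
Assume that $E^{+}\neq0$. Let $\eta$ be a closed equivariant $V$-valued $k$-form, and let $D>\kappa(V)+\kappa_{0}$. Assume that the class of $\eta\wedge\tau^{+}_{D}$ in $H^{*}(X;V\otimes W^{+}_{D})$ is zero. Then there is a $\pi$-equivariant linear map $S$, from smooth forms of top degree on $E^{+}$ to continuous $V$-valued forms on $\tilde{X}$, such that
\begin{equation}\label{Equation : Local}
dS(\omega)=\eta\wedge(\sigma^{+})^{*}\omega,\qquad
|S(\omega)|_{x}\leq C\sum_{i=0}^{D+1}\big|\nabla^{i}\omega(\sigma^{+}(x))\big|_{x}.
\end{equation}
Here $\nabla$ is the flat connection of $E^{+}$. If $k=0$, then $\eta=0$. The same statements hold for $E^{-}$.
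\end{lem}

\begin{proof}
By assumption there is an equivariant linear map $S'$, defined on $\Omega^{+}_{D}$ and with values in smooth forms, such that $dS'(\omega)=\eta\wedge(\sigma^{+})^{*}\omega$. For smooth $\omega$, let $T_{x}\omega\in\Omega^{+}_{D}$ be its Taylor polynomial of order $D$ at $\sigma^{+}(x)$. We put
\[
S_{0}(\omega)_{x}=S'(T_{x}\omega)_{x},\qquad
\varepsilon(\omega)=\eta\wedge(\sigma^{+})^{*}\omega-dS_{0}(\omega).
\]
Both maps are equivariant, and $\varepsilon(\omega)$ is closed. By the compactness of $X$, the map $S_{0}$ satisfies the estimate in \eqref{Equation : Local}. The value $\varepsilon(\omega)_{x}$ depends linearly on the $(D+1)$-jet of $\omega$ at $\sigma^{+}(x)$, and it is zero for $\omega\in\Omega^{+}_{D}$. So it depends only on the derivative of order $D+1$, and
\[
|\varepsilon(\omega)|_{x}\leq C\big|\nabla^{D+1}\omega(\sigma^{+}(x))\big|_{x}.
\]
By \eqref{Equation : Contraction}, the norm of a covector on $E^{+}$ at $\Phi_{-t}(x)$ is at most $e^{-t}$ times its norm at $x$, for $t\geq0$. Since $\Phi_{-t}$ preserves $\sigma^{+}$ and $D>\kappa(V)+\kappa_{0}$, we obtain
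\[
|\Phi_{-t}^{*}\varepsilon(\omega)|_{x}\leq Ce^{Dt}|\varepsilon(\omega)|_{\Phi_{-t}(x)}\leq C'e^{-t}\big|\nabla^{D+1}\omega(\sigma^{+}(x))\big|_{x}.
\]
By Cartan's formula, the differential of
\[
S_{t}(\omega)=S_{0}(\omega)+\int_{0}^{t}\iota_{Z}\Phi_{-s}^{*}\varepsilon(\omega)\,ds
\]
is $\eta\wedge(\sigma^{+})^{*}\omega-\Phi_{-t}^{*}\varepsilon(\omega)$. The locally uniform limit $S=\lim_{t\to\infty}S_{t}$ satisfies \eqref{Equation : Local}.

If $k=0$, then $\eta$ is a constant vector. Take a closed disk in $\tilde{X}$ which $\sigma^{+}$ maps diffeomorphically onto a ball of $E^{+}$, and take $\omega$ of integral $1$ supported in the interior of this ball. By \eqref{Equation : Local}, $S(\omega)$ vanishes on the boundary of the disk. Stokes' formula gives $\eta=0$.

For $E^{-}$, replace $\nu$ by $-\nu$.
\end{proof}

The next lemma removes the factor $\tau^{+}_{D}$ when $k\geq1$, at the cost of passing to $\hat{X}$ and allowing polynomial coefficients.

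\begin{lem}\label{Lemma : Cancel}
Under the assumptions of Lemma \ref{Lemma : Local}, the class $\eta\otimes1\in H^{k}(X;V\otimes U^{+}_{N})$ vanishes on $\hat{X}$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
We may assume that $k\geq1$. We construct a family of primitives of $\eta$ on $\tilde{X}$. Let $\mathbb{B}$ be the unit ball of $E^{+}$ for the standard norm. Let $\omega_{0}=\varphi(u)\,du$ be a form of integral $1$ supported in its interior, and let $\omega_{p}$ be the translate of $\omega_{0}$ by $p\in E^{+}$. For $T\geq0$, define $\Theta=\Theta_{p,T}\colon\tilde{X}\times\mathbb{B}\longrightarrow\tilde{X}$ by
\[
\Theta(x,u)=\Psi_{u}\circ\Phi_{-T}\circ\Psi_{p-\sigma^{+}(x)}\circ\Phi_{T}(x).
\]
Then $\sigma^{+}(\Theta(x,u))=p+u$ and $h(\Theta(x,u))=h(x)$. Running the four flows one after another gives a homotopy, in four stages, from the projection $\pr\colon\tilde{X}\times\mathbb{B}\longrightarrow\tilde{X}$ to $\Theta$. The homotopy formula gives a form $\zeta$ with $d\zeta=\Theta^{*}\eta-\pr^{*}\eta$. By \eqref{Equation : Local}, the form $\Theta^{*}S(\omega_{p})-\zeta\wedge\omega_{0}$ vanishes near $\tilde{X}\times\partial\mathbb{B}$, and its differential is $\pr^{*}\eta\wedge\omega_{0}$. So its integral along $\mathbb{B}$,
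\[
A_{p,T}=\int_{\mathbb{B}}\big(\Theta^{*}S(\omega_{p})-\zeta\wedge\omega_{0}\big),
\]
is a continuous $(k-1)$-form, depending continuously on $p$, with
\begin{equation}\label{Equation : Primitives}
dA_{p,T}=\eta,\qquad\gamma\cdot A_{p,T}=A_{\gamma p,T}\quad(\gamma\in\pi').
\end{equation}
The second identity holds because $\pi'$ commutes with the flows and acts on $E^{+}$ by translations.

We claim that there is $N_{0}$ such that, for every compact set $L\subset\tilde{X}$,
\begin{equation}\label{Equation : Growth}
|A_{p,T}|_{x}\leq C_{L}e^{N_{0}T}\qquad(x\in L,\ |p|\leq2e^{T}).
\end{equation}
For such $x$ and $p$, the norm of $p-\sigma^{+}(x)$ at $\Phi_{T}(x)$ is bounded in terms of $L$, by \eqref{Equation : Contraction}. So is the norm of $u\in\mathbb{B}$ during the fourth stage, where $h$ has the value $h(x)$. The map $(y,u)\longmapsto\Psi_{u}(y)$ is $\pi$-equivariant, and $\pi$ acts cocompactly on each set $\{(y,u)\mid|u|_{y}\leq C\}$. Also $d\sigma^{+}$ is bounded for the norms $|\cdot|_{y}$. Hence, in the second and fourth stages, the first derivatives of the homotopy and the lengths of its tracks are bounded in terms of $L$ alone. In the first and third stages, the first derivatives are at most $Ce^{CT}$ and the tracks have length at most $CT$, with $C$ independent of $L$. Along a track of length $r$, the norms on $V$ change at most by a factor $e^{Cr}$. Finally, $\eta$ is bounded, and $S(\omega_{p})$ is bounded on $h^{-1}(h(L))$ uniformly in $p$, by \eqref{Equation : Local}. This proves \eqref{Equation : Growth}.

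Let $N\geq N_{0}$. We average the primitives at the scale $e^{T}$:
\[
\bar{A}_{p,T}=\int_{\mathbb{B}}A_{p-e^{T}u,\,T}\;\varphi(u)\,du.
\]
These forms still satisfy \eqref{Equation : Primitives}. They are smooth in $p$, being given by a convolution. By \eqref{Equation : Growth}, their derivatives of order $N+1$ with respect to $p$ are $O(e^{-T})$ as $T\to\infty$, uniformly for $(x,p)$ in a compact set.

Let $\mathcal{M}$ be the module of finitely supported complex measures on $E^{+}$, and let $\mathcal{M}'$ be the kernel of the surjection $\mathcal{M}\longrightarrow(U^{+}_{N})^{*}$. By \eqref{Equation : Primitives}, the family $\bar{A}_{T}=(\bar{A}_{p,T})_{p}$ can be integrated over smooth singular chains of $\hat{X}$ with coefficients in $V^{*}\otimes\mathcal{M}$. Let $c$ be a $k$-cycle of $\hat{X}$ with coefficients in $V^{*}\otimes(U^{+}_{N})^{*}$, and lift it to a chain $\tilde{c}$ with coefficients in $V^{*}\otimes\mathcal{M}$. Then $\partial\tilde{c}$ is a finite chain with coefficients in $V^{*}\otimes\mathcal{M}'$, independent of $T$. The measures in $\mathcal{M}'$ kill all polynomials of degree at most $N$. The formulas of Stokes and Taylor therefore give
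\[
\langle\eta\otimes1,c\rangle=\langle\bar{A}_{T},\partial\tilde{c}\rangle=O(e^{-T}).
\]
Hence $\langle\eta\otimes1,c\rangle=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition : Nonvanishing}]
Suppose first that $E=E^{+}$ or $E=E^{-}$, and take $D>\kappa_{0}$. If $\tau_{D}$ vanished on $\hat{X}$, then Lemma \ref{Lemma : Artin Rees} would give $1_{P}\otimes\tau_{D}=0$ on $X$. Since $\kappa(P)=0$, this contradicts the case $k=0$ of Lemma \ref{Lemma : Local}.

Suppose now that $E^{+}$ and $E^{-}$ are both nonzero. We choose integers in the following order:
\[
D_{0}\geq\kappa_{0},\qquad D_{1}>\kappa(U^{+}_{D_{0}})+\kappa_{0},\qquad D_{2}>\kappa(W^{-}_{D_{1}})+\kappa_{0}.
\]
Assume that $\tau_{D_{1}+D_{2}}$ vanishes on $\hat{X}$. Then so does $\tau^{-}_{D_{1}}\wedge\tau^{+}_{D_{2}}$, which is its image under the restriction map $W_{D_{1}+D_{2}}\longrightarrow W^{-}_{D_{1}}\otimes W^{+}_{D_{2}}$. By Lemma \ref{Lemma : Artin Rees}, the class of $(\tau^{-}_{D_{1}}\otimes1_{P})\wedge\tau^{+}_{D_{2}}$ is zero on $X$ for some unipotent $P$. By \eqref{Equation : Unipotent}, Lemma \ref{Lemma : Cancel} applies to $\eta=\tau^{-}_{D_{1}}\otimes1_{P}$. As $\pi'$ acts trivially on $P$, we conclude that
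\[
\tau^{-}_{D_{1}}\otimes1\in H^{*}(X;W^{-}_{D_{1}}\otimes U^{+}_{N})
\]
vanishes on $\hat{X}$ for some $N\geq D_{0}$. A second application of Lemma \ref{Lemma : Artin Rees} gives a unipotent $P'$ with
\begin{equation}\label{Equation : Zero}
\tau^{-}_{D_{1}}\otimes1\otimes1_{P'}=0\quad\text{in }H^{*}(X;W^{-}_{D_{1}}\otimes U^{+}_{N}\otimes P').
\end{equation}

We show that $N$ can be lowered to $D_{0}$. The composition factors of $W^{-}_{D_{1}}$ are products of characters $\chi_{j}$, $\bar{\chi}_{j}$ with $\alpha_{j}(\nu)\leq-1$. Those of $U^{+}_{N}/U^{+}_{D_{0}}$ are products of more than $D_{0}$ characters $\chi_{j}^{-1}$, $\bar{\chi}_{j}^{-1}$ with $\alpha_{j}(\nu)\geq1$. Those of $P'$ are trivial. So Lemma \ref{Lemma : Acyclic} applies to every composition factor of $W^{-}_{D_{1}}\otimes(U^{+}_{N}/U^{+}_{D_{0}})\otimes P'$, and this module has no cohomology. By the long exact sequence, \eqref{Equation : Zero} holds with $D_{0}$ in place of $N$.

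Now $1\otimes1_{P'}$ is a nonzero invariant vector of $V=U^{+}_{D_{0}}\otimes P'$, and $D_{1}>\kappa(V)+\kappa_{0}$ by \eqref{Equation : Unipotent}. This contradicts the case $k=0$ of Lemma \ref{Lemma : Local} for $E^{-}$.
\end{proof}

\section{Valuations and nonsingular closed $1$-forms}\label{Section : Valuations}

We call a homomorphism $\pi\longrightarrow\R$ \emph{nonsingular} if its class in $H^{1}(X;\R)$ is represented by a nowhere zero closed $1$-form. The zero homomorphism is not nonsingular, since $X$ is compact.

\begin{prop}\label{Proposition : Cone}
Let $X$ carry a diagonal affine submersion, let $|\cdot|_{v}$ be a non-archimedean absolute value on $\C$, and let $c_{j}>0$ for $j\in J$. Then
\[
\psi=\sum_{j\in J}c_{j}\log|\chi_{j}\bar{\chi}_{j}|_{v}
\]
is not nonsingular.
\end{prop}

\begin{proof}
Assume that $\psi$ is nonsingular. We show that every $\tau_{D}$ vanishes on $\hat{X}$, contrary to Proposition \ref{Proposition : Nonvanishing}.

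We first describe $\tau_{D}$ algebraically. Let $z_{1},\ldots,z_{n}$ be the list consisting of the coordinate of each real factor of $E$, and of the coordinate of each complex factor together with its conjugate. Each $z_{i}$ is equivariant for an affine action of $\pi$ on a copy $\C_{i}$ of $\C$. Let $\theta_{i}$ be the linear part of this action. Then $\psi=\sum_{i}r_{i}\log|\theta_{i}|_{v}$ with $r_{i}>0$. After rescaling $\psi$, we may assume that $r_{i}\leq1$ for all $i$.

Let $B_{i}$ be the $\pi$-module of finitely supported complex measures on $\C_{i}$ of total mass zero. Let $\mathbf{t}_{i}\in H^{1}(\pi;B_{i})$ be the class of the cocycle $\gamma\longmapsto\delta_{\gamma0}-\delta_{0}$. We put
\[
B=B_{1}\otimes\cdots\otimes B_{n},\qquad\mathbf{t}=\mathbf{t}_{1}\cup\cdots\cup\mathbf{t}_{n}\in H^{n}(\pi;B),
\]
and we also regard $\mathbf{t}$ as a class on $X$. The space $B$ is spanned by the elements $\square(x,y)=\bigotimes_{i}(\delta_{y_{i}}-\delta_{x_{i}})$, where $x,y\in\C^{n}$. An element of $\Omega_{D}$ is uniquely written as $\omega=\phi(z_{1},\ldots,z_{n})\,dz_{1}\wedge\cdots\wedge dz_{n}$ with a complex polynomial $\phi$. The formula
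\[
\mu(\square(x,y))(\omega)=\int_{x_{1}}^{y_{1}}\cdots\int_{x_{n}}^{y_{n}}\phi(w_{1},\ldots,w_{n})\,dw_{n}\cdots dw_{1}
\]
defines an equivariant linear map $\mu\colon B\longrightarrow W_{D}$, and
\begin{equation}\label{Equation : Moments}
\mu_{*}\mathbf{t}=\pm\tau_{D}.
\end{equation}
Indeed, put $\sigma_{i}=z_{i}\circ\sigma$, and consider the $1$-form which sends a polynomial $1$-form on $\C_{i}$ to its pullback by $\sigma_{i}$. It has the primitive $x\longmapsto\int_{0}^{\sigma_{i}(x)}$ on $\tilde{X}$, so its class is that of the cocycle $\gamma\longmapsto\int_{0}^{\gamma0}$, up to sign. The form $\tau_{D}$ is the exterior product of these $n$ forms, restricted to $\Omega_{D}$. This gives \eqref{Equation : Moments}.

We equip $B$ with a non-archimedean variant of the norm of Arens and Eells \cite{AE}:
\[
\|b\|=\inf\Big\{\max_{k}\Big(|a_{k}|_{v}\prod_{i}|y^{k}_{i}-x^{k}_{i}|_{v}^{r_{i}}\Big)\ \Big|\ b=\sum_{k}a_{k}\square(x^{k},y^{k})\Big\}.
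\]
This is an ultrametric seminorm, and $\|\gamma b\|=e^{\psi(\gamma)}\|b\|$.

We show that $\mathbf{t}$ has arbitrarily small representatives. There is a function $g$ on $\tilde{X}$ without critical points such that $g(\gamma x)=g(x)+\psi(\gamma)$. Triangulate $X$, and represent $\mathbf{t}$ by a simplicial cocycle $\zeta$. It is an equivariant $B$-valued function on the $n$-simplices $s$ of $\tilde{X}$, so $\|\zeta(s)\|\leq C\exp(\max_{s}g)$. Choose a vector field on $X$ on which $dg$ takes the value $-1$. For $T>0$, take a simplicial approximation of its time $T$ map, defined on a subdivision of $X$. It lifts to an equivariant cellular map $f_{T}$ of $\tilde{X}$, equivariantly homotopic to the identity, such that $g\circ f_{T}\leq g-T+C'$ with $C'$ independent of $T$. The cocycle $\zeta_{T}=f_{T}^{*}\zeta$ represents $\mathbf{t}$. Its value on $s$ is an integral linear combination of values of $\zeta$ on simplices contained in $f_{T}(s)$. As the seminorm is ultrametric, we get
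\begin{equation}\label{Equation : Small}
\|\zeta_{T}(s)\|=O(e^{-T})\qquad\text{for each simplex }s.
\end{equation}

The map $\mu$ need not be bounded, but we can modify it over a compact part of $\hat{X}$. Let $c$ be a simplicial $n$-cycle of $\hat{X}$ with coefficients in $\Omega_{D}$. It is supported in a finite connected subcomplex, so it lifts to a cycle $c'$ of $H\backslash\tilde{X}$ for a finitely generated subgroup $H\subset\pi'$. For large $\rho$, the group $H$ acts on each $\C_{i}$ by translations belonging to the additive group $O=\{w\in\C\mid|w|_{v}\leq\rho\}$. Choose a representative of each coset of $O$ in $\C$, taking $0$ for $O$ itself. Let $q(w)\in O$ be the difference between $w$ and the representative of its coset. The map $q$ is the identity on $O$ and commutes with translations by $O$. By considering separately points in the same coset and in different cosets, we see that
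\begin{equation}\label{Equation : Holder}
|q(w)-q(w')|_{v}\leq\min(\rho,|w-w'|_{v})\leq\rho^{1-r_{i}}|w-w'|_{v}^{r_{i}}.
\end{equation}
Applying $q$ in every coordinate, we obtain an $H$-equivariant endomorphism $q_{*}$ of $B$. It fixes the restriction of $\mathbf{t}$ to $H$, because $q$ fixes $\delta_{\gamma0}-\delta_{0}$ for $\gamma\in H$.

For $x,y\in O$, the number $(y^{k+1}-x^{k+1})/(k+1)$ has absolute value at most $C_{k}|y-x|_{v}$. Together with \eqref{Equation : Holder}, this gives
\[
|\mu(q_{*}b)(\omega)|_{v}\leq C_{\omega}\|b\|\qquad(b\in B,\ \omega\in\Omega_{D}).
\]
By \eqref{Equation : Moments}, we have $\langle\tau_{D},c\rangle=\pm\langle\mu q_{*}\zeta_{T},c'\rangle$ for every $T$. The chain $c'$ is finite, so \eqref{Equation : Small} yields $|\langle\tau_{D},c\rangle|_{v}=O(e^{-T})$. Hence $\langle\tau_{D},c\rangle=0$.
\end{proof}

\section{Proof of Theorem \ref{Theorem : Solvable}}\label{Section : Solvable}

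Let $\tilde{F}$ be the universal covering of $F$. The Lie foliation on $F$ has a developing map $\dev\colon\tilde{F}\longrightarrow G$, which is a submersion, and a holonomy homomorphism $\hol\colon\pi_{1}F\longrightarrow G$ with image $\Gamma$, such that $\dev(\gamma x)=\hol(\gamma)\dev(x)$. We say that $a\in\Aut(G)$ is \emph{geometric} if some diffeomorphism $f$ of $F$ has a lift $\tilde{f}$ with
\[
\dev\circ\tilde{f}=a\circ\dev.
\]
In this case $a(\Gamma)=\Gamma$. We write $Da$ for the induced automorphism of $\fg$.

We recall how $\Lambda$ is computed. The \'{A}lvarez class pulls back to that of the lifted foliation on the frame bundle \cite[Lemma 7]{N1}. Up to a global sign, its period along a loop is the logarithm of the absolute value of the determinant of the holonomy of Molino's sheaf \cite[Theorem 1.1]{AL2}. This holonomy is $Da$ for a geometric automorphism $a$ \cite[Proposition 6]{N1}, and on loops in $F$ it is $\Ad\circ\hol$. Thus
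\begin{equation}\label{Equation : Periods}
\Lambda_{0}\subset\Lambda\subset\{\,|\det Da|\mid a\text{ is geometric}\,\}.
\end{equation}

In the next two propositions, $F$ may be any closed connected manifold with a $G$-Lie foliation with dense leaves, where $G$ is simply connected. Let $a$ be geometric, and let $X$ be the mapping torus of the corresponding $f$. Its deck group $\pi$ acts on $\tilde{X}=\tilde{F}\times\R$, and is generated by $\pi_{1}F$ and $l\colon(x,t)\longmapsto(\tilde{f}(x),t+1)$. We define a homomorphism $m\colon\pi\longrightarrow\Aut(\fg)$ by
\[
m(\gamma)=\Ad(\hol(\gamma))\quad(\gamma\in\pi_{1}F),\qquad m(l)=Da.
\]

\begin{prop}\label{Proposition : Determinant}
If $G$ is solvable, then $\log|\det m|_{v}$ is not nonsingular, for any non-archimedean absolute value $|\cdot|_{v}$ on $\C$.
\end{prop}

\begin{proof}
The roots of $\fg$ are the linear forms $\beta\colon\fg\longrightarrow\C$ by which $\fg$ acts on the composition factors of $\fg\otimes\C$. They are permuted by $Da$. A nonsingular class remains so on a finite covering, so we may replace $f$ by a power and assume that $Da$ fixes every root. Let $\mathcal{A}\subset\Aut(\fg)$ be the group generated by $\Ad(G)$ and $Da$. It fixes every root.

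We decompose the determinant. The ideal $\fn=[\fg,\fg]$ is nilpotent. Put $L=(\fg/\fn)\otimes\C$ and $N=(\fn/[\fn,\fn])\otimes\C$. The group $G$ acts trivially on $L$. The image of $\Gamma$ in $G/[G,G]\cong\fg/\fn$ is a finitely generated spanning subgroup, which $a$ maps onto itself. So the composition factors of $L$ are characters of $\mathcal{A}$ whose values are algebraic units.

Write $N=\bigoplus_{\beta}N_{\beta}$ as the sum of the generalized eigenspaces of the abelian Lie algebra $\fg/\fn$. They are $\mathcal{A}$-invariant. Let $T_{\beta}$ be the cokernel of the equivariant map
\[
L\otimes N_{\beta}\longrightarrow N_{\beta},\qquad x\otimes y\longmapsto[x,y]-\beta(x)y.
\]
Iterating this map gives a finite filtration of $N_{\beta}$ whose graded pieces are quotients of the modules $L^{\otimes i}\otimes T_{\beta}$. The module $T_{0}$ is a quotient of $(\fn/[\fg,\fn])\otimes\C$, and so of $L\otimes L$. The graded pieces of the lower central series of $\fn\otimes\C$ are quotients of tensor powers of $N$. Finally $G$ acts on $T_{\beta}$ by scalars, so each composition factor of $T_{\beta}$ is a character which occurs as a quotient of $T_{\beta}$. It follows that $\det$, as a character of $\mathcal{A}$, is a product of composition factors of $L$ and of quotient characters of the $T_{\beta}$ with $\beta\neq0$. Multiplying by the complex conjugate, we get
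\begin{equation}\label{Equation : Determinant}
{\det}^{2}=\upsilon\prod_{j\in J}(\chi_{j}\bar{\chi}_{j})^{c_{j}}.
\end{equation}
Here the values of $\upsilon$ are algebraic units, the $c_{j}$ are positive integers, and $\chi_{j}$ is a quotient character of $T_{\beta_{j}}$ with $\beta_{j}\neq0$. We may assume that no two of the $\chi_{j}$ are equal or conjugate, and that no $|\chi_{j}|$ is identically $1$. We have $|\upsilon|_{v}=1$. If $J$ is empty, then $\log|\det m|_{v}=0$ and we are done. Otherwise, by \eqref{Equation : Determinant} and Proposition \ref{Proposition : Cone}, it suffices to construct a diagonal affine submersion on $X$ with linear parts $\chi_{j}\circ m$.

We construct the affine actions. For each $j$, there is a nonzero real linear map $\vartheta_{j}\colon\fn\longrightarrow\C$ which kills $[\fn,\fn]$ and satisfies
\[
\vartheta_{j}\circ s=\chi_{j}(s)\vartheta_{j}\quad(s\in\mathcal{A}),\qquad
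\vartheta_{j}([x,y])=\beta_{j}(x)\vartheta_{j}(y)\quad(x\in\fg,\ y\in\fn).
\]
If $\chi_{j}$ is real, then so is $\beta_{j}$; in this case we take $\vartheta_{j}$ real and put $E_{j}=\R$. Otherwise we put $E_{j}=\C$. Choose $x_{j}\in\fg$ with $\beta_{j}(x_{j})\neq0$, and extend $\vartheta_{j}$ to $\fg$ by $\vartheta_{j}(x)=\vartheta_{j}([x_{j},x])/\beta_{j}(x_{j})$. The Jacobi identity gives
\[
\vartheta_{j}([x,y])=\beta_{j}(x)\vartheta_{j}(y)-\beta_{j}(y)\vartheta_{j}(x)\qquad(x,y\in\fg).
\]
Applying $s\in\mathcal{A}$, we find $\beta_{j}\wedge(\vartheta_{j}\circ s-\chi_{j}(s)\vartheta_{j})=0$. Hence
\[
\vartheta_{j}\circ s=\chi_{j}(s)\vartheta_{j}+b_{j}(s)\beta_{j}
\]
on $\fg$, for a unique $b_{j}(s)\in E_{j}$. This implies $b_{j}(ss')=\chi_{j}(s)b_{j}(s')+b_{j}(s)$, so $s\cdot z=\chi_{j}(s)z+b_{j}(s)$ is an action of $\mathcal{A}$ on $E_{j}$. For $y\in\fn$, we have $\vartheta_{j}(\Ad(\exp y)x)=\vartheta_{j}(x)-\beta_{j}(x)\vartheta_{j}(y)$, so $\Ad(\exp y)$ acts as the translation by $-\vartheta_{j}(y)$. On $\fn$, the forms $\vartheta_{j}$, together with the $\bar{\vartheta}_{j}$ for nonreal $\chi_{j}$, are eigenvectors of $\mathcal{A}$ with distinct characters. They are therefore linearly independent. Thus $\Ad(\exp\fn)$ acts on $E=\prod_{j}E_{j}$ as the full group of translations.

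We construct the submersion. Put $\fa_{0}=\fg/\bigcap_{j}\ker(\operatorname{Re}\beta_{j})$, and let $h_{0}\colon G\longrightarrow\fa_{0}$ be the homomorphism which integrates the projection. Then $h_{0}\circ a=h_{0}$. Put $\fa=\fa_{0}\times\R$ and
\[
\alpha_{j}(x,t)=\operatorname{Re}\beta_{j}(x)+t\log|\chi_{j}(Da)|.
\]
This linear form is nonzero, because $|\chi_{j}|$ is not identically $1$. Choose a smooth map $o\colon\R\longrightarrow E$ with $o(t+1)=Da\cdot o(t)$, and define
\[
\sigma(x,t)=\Ad(\dev(x))\cdot o(t),\qquad h(x,t)=(h_{0}(\dev(x)),t).
\]
Since $\Ad(a(g))=Da\circ\Ad(g)\circ Da^{-1}$, the map $\sigma$ is equivariant with respect to $m$. The map $h$ is equivariant for translations $h_{\gamma}$ which satisfy $\alpha_{j}(h_{\gamma})=\log|\chi_{j}(m(\gamma))|$. The map $(\sigma,h)$ is the composite of the submersion $\dev\times\id$ with
\[
G\times\R\longrightarrow E\times\fa,\qquad(g,t)\longmapsto(\Ad(g)\cdot o(t),h_{0}(g),t).
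\]
The $\fa$-component of the latter map is a submersion. Left multiplication by $\exp\fn$ leaves this component unchanged and produces all translations of $E$. Hence $(\sigma,h)$ is a submersion.
\end{proof}

\begin{prop}\label{Proposition : Geometric}
If $G$ is solvable and $a$ is geometric, then $\det Da$ is integral over the ring $R_{0}$ generated by the numbers $\det\Ad(\gamma)$, $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Suppose that $\lambda=\det Da$ is not integral over $R_{0}$. Then $\lambda^{-1}$ is not a unit of $R_{0}[\lambda^{-1}]$. This domain is Noetherian, because $\Gamma$ is finitely generated. Its localization at a maximal ideal containing $\lambda^{-1}$ is dominated by a discrete valuation ring of its fraction field. The corresponding absolute value extends to a non-archimedean absolute value $|\cdot|_{v}$ on $\C$, which is at most $1$ on $R_{0}$ and satisfies $|\lambda|_{v}>1$. The numbers $\det\Ad(\gamma)$ are units of $R_{0}$, so $\log|\det m|_{v}$ vanishes on $\pi_{1}F$. It is therefore represented by the nowhere zero form $(\log|\lambda|_{v})\,dt$. This contradicts Proposition \ref{Proposition : Determinant}.
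\end{proof}

The first assertion of Theorem \ref{Theorem : Solvable} follows from \eqref{Equation : Periods} and Proposition \ref{Proposition : Geometric}. The second follows from the first, the transitivity of integrality, and the inclusion $\Lambda_{0}\subset\Lambda$. \qed

\section{Proof of Theorem \ref{Theorem : General}}

Let $R$ be the ring in the statement. The ideals $\fp$ and $\fu$ are invariant under $\Aut(\fg)$. As $\fp$ is perfect, $\fu=[\fp,\fu]$, and $\fu$ is nilpotent.

We use the following case of Shirshov's theorem (see \cite[Section 4.2]{Rowen}). If every element of a finitely generated group of complex matrices satisfies a monic polynomial over a subring $R\subset\C$, then the $R$-span of the group is a finitely generated $R$-module.

\begin{lem}\label{Lemma : Perfect}
If $a\in\Aut(G)$ and $a(\Gamma)=\Gamma$, then the eigenvalues of $Da|_{\fu}$ are integral over $R$.
\end{lem}

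\begin{proof}
These eigenvalues are products of eigenvalues of $Da$ on $\fv=\fu/[\fu,\fu]$, so it suffices to treat $\fv$. We have $\fv=[\fp,\fv]$. By complete reducibility, the semisimple Lie algebra $\fp/\fu$ has no nonzero invariant vector in $\fv$. Hence, by the Levi--Mal'cev theorem, $\fv$ acts simply transitively, through $\exp\circ\ad$, on the set of Levi subalgebras of $\fp/[\fu,\fu]$. This set is thus an affine space over $\fv$. The group $\Aut(\fg)$ acts on it continuously by affine maps, whose linear parts are given by the action on $\fv$. Choosing an origin, we write this affine action as a representation
\[
\rho\colon\Aut(\fg)\longrightarrow\GL(\fv\oplus\R).
\]

For $\gamma\in\Gamma$, the eigenvalues of $\rho(\Ad\gamma)$ lie in $R$. By Shirshov's theorem, the $R$-span $\mathcal{O}$ of $\rho(\Ad\Gamma)$ in the algebra of complex matrices is a finitely generated $R$-module. Conjugation by $\rho(Da)$ preserves $\mathcal{O}$. So it satisfies a monic polynomial over $R$ on $\mathcal{O}$, and therefore on the complex span of $\mathcal{O}$. Since $\Gamma$ is dense, this span contains $\rho(\Ad G)$. In particular it contains the matrices $\rho(\Ad\exp y)-\id$ with $y\in\fu$. These form a copy of $\fv$, on which the conjugation acts as $Da$.
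\end{proof}

An automorphism of $\fp/\fu$ preserves the Killing form, so it has determinant $\pm1$. Hence every $s\in\Aut(\fg)$ satisfies
\begin{equation}\label{Equation : Product}
\det s=\pm\det(s|_{\fu})\det(s|_{\fg/\fp}).
\end{equation}
In particular $\det(\Ad(\gamma)|_{\fg/\fp})=\pm\det\Ad(\gamma)\cdot\det(\Ad(\gamma^{-1})|_{\fu})$ belongs to $R$ for $\gamma\in\Gamma$.

Let $\bar{G}$ be the simply connected solvable Lie group with Lie algebra $\fg/\fp$. The composite of $\dev$ with $G\longrightarrow\bar{G}$ defines a $\bar{G}$-Lie foliation on $F$ with dense leaves. A geometric automorphism $a$ of $G$ induces a geometric automorphism of $\bar{G}$. By Proposition \ref{Proposition : Geometric}, $\det(Da|_{\fg/\fp})$ is integral over $R$. By Lemma \ref{Lemma : Perfect} and \eqref{Equation : Product}, so is $\det Da$. Theorem \ref{Theorem : General} now follows from \eqref{Equation : Periods}. \qed

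\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{Corollary : Unimodular}]
If $\fg$ is solvable and unimodular, then $\Lambda_{0}=\{1\}$. By Theorem \ref{Theorem : Solvable}, the finitely generated group $\Lambda$ consists of algebraic units. The converse is the construction of Section \ref{Section : Torus}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Cyclic}]
By Theorem \ref{Theorem : Solvable}, it suffices to show that $\Lambda_{0}$ consists of algebraic integers. Suppose that $\lambda\in\Lambda_{0}$ is not one. As in the proof of Proposition \ref{Proposition : Geometric}, there is a non-archimedean absolute value on $\C$ with $|\lambda|_{v}>1$. Take $f=\id$ and $X=F\times S^{1}$ in Section \ref{Section : Solvable}. Since $\Lambda_{0}$ is cyclic, $\log|\det m|_{v}$ is a nonzero multiple of $\log\det m$. The latter is represented by the differential of $\log\det\Ad\circ\dev$. This form has no zero, because $\log\det\Ad\colon G\longrightarrow\R$ is a nontrivial homomorphism and $\dev$ is a submersion. This contradicts Proposition \ref{Proposition : Determinant}.

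If $b_{1}(M)=1$, then $\Lambda$ is cyclic. The homotopy exact sequences of Molino's basic fibration and of the frame bundle show that $\pi_{1}F\longrightarrow\pi_{1}M$ has a solvable kernel. If $\pi_{1}M$ has no nonabelian free subgroup, the same is therefore true of $\pi_{1}F$ and of its quotient $\Ad(\Gamma)$. By the Tits alternative \cite{Tits}, $\Gamma$ has a solvable subgroup of finite index. This subgroup is dense in the connected group $G$, so $\fg$ is solvable.
\end{proof}

We will use the following theorem of Meigniez \cite{Meigniez}. A finitely generated subgroup of a simply connected solvable Lie group is the holonomy group of a Lie foliation on a closed manifold, provided that it contains a polycyclic subgroup whose closure is cocompact.

\begin{proof}[Proof of Corollary \ref{Corollary : Sharp}]
The group $G$ is solvable. If it is unimodular, we apply Theorem \ref{Theorem : Solvable}. Otherwise $\det\Ad\colon G\longrightarrow\R_{>0}$ is surjective. Let $\Gamma$ be generated by a dense polycyclic subgroup and an element $g$ such that $\det\Ad(g)$ is transcendental. Meigniez's theorem gives a $G$-Lie foliation with dense leaves for which $\det\Ad(g)\in\Lambda$.
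\end{proof}

\section{Examples}\label{Section : Examples}

\subsection{Torus bundles}\label{Section : Torus}

This is a version, over a base of higher dimension, of the examples in \cite[Section 7.3]{N1}. Let $\Lambda'\subset\R_{>0}$ be a group of algebraic units with basis $\lambda_{1},\ldots,\lambda_{r}$. Choose a number field $K\subset\R$ of degree at least $2$ containing $\Lambda'$, and let $\mathcal{O}_{K}$ be its ring of integers. The group $\Z^{r}\cong\Lambda'$ acts by multiplication on the torus $(K\otimes_{\mathbb{Q}}\R)/\mathcal{O}_{K}$, and by translations on $\R^{r}$. Let $M$ be the quotient of the product by the diagonal action.

The inclusion $K\subset\R$ extends to a linear form $z$ on $K\otimes_{\mathbb{Q}}\R$. The equations $dz=dt_{1}=\cdots=dt_{r}=0$ define a foliation of $M$ with the transverse metric
\[
(\lambda_{1}^{t_{1}}\cdots\lambda_{r}^{t_{r}})^{-2}dz^{2}+dt_{1}^{2}+\cdots+dt_{r}^{2}.
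\]
The closures of its leaves are the torus fibers, and its structural Lie algebra is $\R$. Molino's sheaf is spanned locally by $\partial/\partial z$, so $\Lambda=\Lambda'$.

\subsection{Transcendental eigenvalues}

Let $\GA$ be the group of orientation preserving affine maps of the line. The group $\GA\times\GA$ acts on $\R^{2}$, and its area preserving subgroup is the unimodular group $\Sol$. We put $d_{t}(x,y)=(tx,y/t)$ and $\epsilon=1+\sqrt{2}$. The group
\[
\Gamma_{0}=\{x\longmapsto\epsilon^{k}x+b\mid k\in\Z,\ b\in\Z[\sqrt{2}]\}
\]
is polycyclic, and its closure is cocompact in $\GA$.

Let $t>0$ be transcendental, and let $\Delta$ be generated by $\Gamma_{0}\times\Gamma_{0}$ and $d_{t}$. By Meigniez's theorem, $\Delta$ is the holonomy group of a $(\GA\times\GA)$-Lie foliation on a closed manifold. The identity component of the closure of $\Delta$ is $\Sol$, and the holonomy of Molino's sheaf is the adjoint action of $\Delta$ on the Lie algebra of $\Sol$. This holonomy has the transcendental eigenvalue $t$, and $\Gamma=\Delta\cap\Sol$ is not polycyclic. The group $\Lambda$ is generated by the unit $\epsilon$, in agreement with Corollary \ref{Corollary : Unimodular}.

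\subsection{An automorphism which is not geometric}

Let $\Gamma\subset\Sol$ be generated by $d_{\epsilon}$, $d_{2}$ and the translations by $(1,0)$ and $(0,1)$. Then
\[
\Gamma=\Z[\sqrt{2},1/2]^{2}\rtimes\langle d_{\epsilon},d_{2}\rangle.
\]
It is dense in $\Sol$. Its polycyclic subgroup $\Z[\sqrt{2}]^{2}\rtimes\langle d_{\epsilon}\rangle$ has cocompact closure, so $\Gamma$ is the holonomy group of a $\Sol$-Lie foliation on a closed manifold. Conjugation by $(x,y)\longmapsto(2x,y)$ is an automorphism $a$ of $\Sol$ with $a(\Gamma)=\Gamma$ and $\det Da=2$. By Proposition \ref{Proposition : Geometric} applied to $a^{-1}$, the automorphism $a$ is not geometric for any Lie foliation on a closed manifold with holonomy group $\Gamma$.

\end{document}
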